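\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fekete points on the sphere by linear algebra]
{A linear algebra proof that the Fekete points on the sphere equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo and Ortega-Cerd\`a proved that the Fekete points of the sphere become
uniformly distributed as the degree grows. We give a short elementary proof. Any
two Fekete sets of the same degree are compared through the determinant of an
operator that has almost all its eigenvalues equal to one. The theorem follows
by comparing a Fekete set with its own rotations.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge 1$ and let $\Pi_L$ be the space of restrictions to $\S^d$ of the
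complex polynomials in $d+1$ variables of degree at most $L$. This is also the
span of the spherical harmonics of degree at most $L$. Its dimension
\[
\pi_L=\frac{d+2L}{d}\binom{d+L-1}{L}
\]
is a polynomial in $L$ of degree $d$. A \emph{Fekete set of degree $L$} is a set
of $\pi_L$ points of $\S^d$ at which the modulus of
\[
\Delta(x_1,\dots,x_{\pi_L})=\det\bigl(Q_i(x_j)\bigr)_{i,j}
\]
is largest. Here $Q_1,\dots,Q_{\pi_L}$ is a basis of $\Pi_L$, and changing it
only multiplies $\Delta$ by a nonzero constant. For the use of these points in
numerical analysis see \cite{SW}.

Choose a Fekete set $\Z(L)$ of each degree, and let $\sigma$ be the rotation
invariant probability measure on $\S^d$. Marzo and Ortega-Cerd\`a \cite{MO}
proved the vague convergence
\begin{equation}\label{main}
\mu_L:=\frac1{\pi_L}\sum_{z\in\Z(L)}\delta_z\longrightarrow\sigma,
\qquad L\to\infty.
\end{equation}
They showed that small changes of the degree turn the Fekete sets into
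Marcinkiewicz--Zygmund arrays and into interpolating arrays. They then applied
the density theorem of \cite{Marzo}, which rests on Landau's spectral analysis
of concentration operators \cite{Landau}. This scheme was carried to other
Riemannian manifolds in \cite{OP}. It was made quantitative for positive line
bundles in \cite{LO}, using ideas of Nitzan and Olevskii \cite{NO}. A second
route is that of Berman, Boucksom and Witt Nystr\"om \cite{BBW}, who obtain
\eqref{main} from a far more general theorem in pluripotential theory. It
depends on the asymptotics of volumes of balls of sections and on the
differentiability of the equilibrium energy \cite{BB}. Rates of convergence on
real manifolds are studied in \cite{Vu}.

Our proof of \eqref{main} uses that a determinant is the product of the
eigenvalues, together with the Weierstrass approximation theorem. It needs no
density theorem, potential theory, reproducing kernel or separation of the
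points. The key step, Theorem~\ref{compare}, appears to be new, but it has
relatives. Ramanathan and Steger \cite{RS} estimate the density of one set by
comparing it with another. Simon \cite{Simon} studies zeros of orthogonal
polynomials in one variable through truncated multiplication operators that
differ by small rank. The effect of a weight on the Vandermonde determinant is
also the starting point of \cite{BBW}.

\subsection{Lagrange interpolation and rotations}

We recall two standard facts about a Fekete set $\Z$ of degree $L$. Throughout,
$\|\cdot\|$ is the supremum norm on $\S^d$.

The point evaluations span the dual of $\Pi_L$, so $\Delta(\Z)\ne0$. For
$z\in\Z$, define $\ell_z(x)$ by replacing $z$ with $x$ in $\Delta(\Z)$ and
dividing by $\Delta(\Z)$. Then $\ell_z\in\Pi_L$ equals $1$ at $z$ and $0$ at
the other points of $\Z$, so these polynomials form a basis of $\Pi_L$, the
Lagrange basis of $\Z$. Maximality gives $\|\ell_z\|\le1$. Hence the operator
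$\Lambda_\Z g=\sum_{z\in\Z}g(z)\ell_z$ satisfies
\begin{equation}\label{lagrange}
\Lambda_\Z Q=Q\quad(Q\in\Pi_L),\qquad
\|\Lambda_\Z g\|\le\pi_L\|g\|\quad(g\in\mathcal C(\S^d)).
\end{equation}

If $R\in SO(d+1)$, the functions $Q_i\circ R$ form another basis of $\Pi_L$.
Therefore $R\Z$ is again a Fekete set of degree $L$. We will average over $R$
with respect to the Haar probability measure, for which
\begin{equation}\label{haar}
\int_{SO(d+1)}g(Rz)\,dR=\int_{\S^d}g\,d\sigma
\end{equation}
for every $z\in\S^d$ and every bounded Borel function $g$.

Section~\ref{sec-compare} compares two Fekete sets, and Section~\ref{sec-vague}
deduces \eqref{main}. That completes the proof. Section~\ref{sec-caps} is an
independent supplement, which recovers the estimate on caps of radius $\alpha/L$
obtained in \cite{MO} on the way to \eqref{main}.

\section{Two Fekete sets and a determinant}\label{sec-compare}

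\begin{theorem}\label{compare}
Let $\Z$ and $\W$ be Fekete sets of degree $L$, and let $f\in\Pi_k$, $k\le L$,
be strictly positive on $\S^d$. Then
\[
\frac{\prod_{w\in\W}f(w)}{\prod_{z\in\Z}f(z)}
\le\left(\pi_L^2\,\frac{\max f}{\min f}\right)^{\pi_L-\pi_{L-k}}.
\]
\end{theorem}

\begin{proof}
Define linear maps $A,B\colon\Pi_L\to\Pi_L$ by
\[
AQ=\Lambda_\W(fQ),\qquad BQ=\Lambda_\Z(Q/f).
\]
In the Lagrange basis of $\W$, the map $A$ is diagonal with entries $f(w)$. In
the Lagrange basis of $\Z$, the map $B$ is diagonal with entries $1/f(z)$. So
the quotient to be estimated is $\det(BA)$.

If $Q\in\Pi_{L-k}$ then $fQ\in\Pi_L$, so $AQ=fQ$ and $BAQ=Q$ by
\eqref{lagrange}. Thus $\pi_{L-k}$ of the $\pi_L$ eigenvalues of $BA$, counted
with multiplicity, are equal to $1$. Each of the remaining ones is bounded in
modulus by the operator norm of $BA$. By \eqref{lagrange} this norm is at most
$(\pi_L/\min f)(\pi_L\max f)$. Multiplying the eigenvalues gives the result.
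\end{proof}

\section{Distribution of the Fekete points}

\subsection{The limit measure}\label{sec-vague}

\begin{theorem}[Marzo and Ortega-Cerd\`a]\label{equi}
For any choice of the Fekete sets $\Z(L)$ and any $g\in\mathcal C(\S^d)$,
\[
\lim_{L\to\infty}\frac1{\pi_L}\sum_{z\in\Z(L)}g(z)=\int_{\S^d}g\,d\sigma .
\]
\end{theorem}

\begin{proof}
Suppose first that $g=\log f$ with $f\in\Pi_k$ strictly positive, and let
$L\ge k$. Apply Theorem~\ref{compare} to $\Z(L)$ and $R\Z(L)$, in both orders.
Taking logarithms and dividing by $\pi_L$, we find for every rotation $R$ that
\[
\biggl|\frac1{\pi_L}\sum_{z\in\Z(L)}g(z)
-\frac1{\pi_L}\sum_{z\in\Z(L)}g(Rz)\biggr|
\le\frac{\pi_L-\pi_{L-k}}{\pi_L}\,
\log\left(\pi_L^2\,\frac{\max f}{\min f}\right).
\]
The right side does not depend on $R$, and it is $O(L^{-1}\log L)$ because
$\pi_L$ is a polynomial in $L$. Averaging over $R$ and using \eqref{haar} gives
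\[
\int g\,d\mu_L-\int g\,d\sigma=O\left(\frac{\log L}{L}\right).
\]

Now let $g$ be any real continuous function. By the Weierstrass theorem, $e^g$
is a uniform limit of real polynomials $f_n$. These are eventually positive, and
$\log f_n\to g$ uniformly. Since $\mu_L$ and $\sigma$ are probability measures,
the convergence passes from $\log f_n$ to $g$. For complex $g$, take real and
imaginary parts.
\end{proof}

In particular $\mu_L(E)\to\sigma(E)$ for every Borel set $E$ with
$\sigma(\partial E)=0$, and so for every spherical cap.

Maximality was used only to bound the norm of $\Lambda_\Z$, and rotating $\Z$
does not change that norm. The same proof therefore applies to any sets of
$\pi_L$ interpolation nodes whose Lagrange operators have norm $e^{o(L)}$. This
extension is known from \cite[Corollary C]{BBW}.

\subsection{Small caps}\label{sec-caps}

Let $\dist$ be the geodesic distance and $B(y,r)=\{x\in\S^d:\dist(x,y)<r\}$.
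Comparing two Fekete sets and averaging over rotations also works at the scale
$1/L$. This time the comparison is a dimension count in the spirit of \cite{RS}.
We borrow from \cite{MO} the idea of multiplying the Lagrange polynomials by a
peak polynomial.

\begin{theorem}
For every $\varepsilon>0$ there is $\alpha=\alpha(d,\varepsilon)$ such that
\[
1-\varepsilon\le\frac{\mu_L(B(y,r))}{\sigma(B(y,r))}\le1+\varepsilon
\]
whenever $y\in\S^d$ and $\alpha/L\le r\le\pi$.
\end{theorem}

\begin{proof}
Fix $0<\delta<1$. Let $\Z$ and $\W$ be Fekete sets of degrees $M$ and $N\ge1$
respectively, with $M\le(1-\delta)N$. Put $n=1+\lfloor\delta N/(2d)\rfloor$ and
\[
P(x,y)=\left(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\right)^{2d},
\qquad\theta=\dist(x,y).
\]
This power of the Fej\'er kernel is a polynomial in
$\cos\theta=\langle x,y\rangle$ of degree $d(n-1)\le(N-M)/2$. It satisfies
$P(y,y)=1$ and $0\le P(x,y)\le(\pi/(n\theta))^{2d}$.

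On a great circle, each Lagrange polynomial of $\Z$ or $\W$ is a trigonometric
polynomial of degree at most $N$ bounded by $1$. By Bernstein's inequality its
derivative is bounded by $N$. Hence the points of each set are at least $1/N$
apart (compare \cite{Reimer}). Comparing volumes, a cap of radius $s\ge1/N$
contains at most $C_d(Ns)^d$ points of either set. For $X=\Z$ or $X=\W$, any
$y\in\S^d$ and any $a\ge1$, summation over dyadic annuli now gives
\begin{equation}\label{tail}
\sum_{\substack{x\in X\\ \dist(x,y)\ge a/N}}P(x,y)
\le\sum_{i\ge0}C_d(2^{i+1}a)^d\left(\frac{2d\pi}{\delta\,2^ia}\right)^{2d}
=\frac{C_d'}{\delta^{2d}a^d}.
\end{equation}
Fix $a=a(d,\delta)\ge1$ so that the right side is at most $1/2$. We claim that
for every cap $B(y,r)$,
\begin{equation}\label{count}
\#\bigl(\Z\cap B(y,r)\bigr)\le\#\bigl(\W\cap B(y,r+a/N)\bigr).
\end{equation}

Suppose not, and let $\ell_z$ be the Lagrange polynomials of $\Z$. With more
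unknowns than equations, we can find coefficients $c_z$, not all zero, such that
\[
Q=\sum_{z\in\Z\cap B(y,r)}c_z\,\ell_z\,P(\cdot,z)
\]
vanishes on $\W\cap B(y,r+a/N)$. Normalize them so that $\max|c_z|=c_{z_0}=1$;
then $Q(z_0)=1$. Every other point $w\in\W$ is at distance at least $a/N$ from
$B(y,r)$, so $|Q(w)|\le1/2$ by \eqref{tail}. The polynomial $Q\,P(\cdot,z_0)$
lies in $\Pi_N$. Expanding it in the Lagrange basis of $\W$ and using
\eqref{tail} once more, we reach the contradiction
\[
1=Q(z_0)P(z_0,z_0)\le\sum_{w\in\W}|Q(w)|\,P(w,z_0)\le\frac14 .
\]

Now let $L^-=\lfloor(1-\delta)L\rfloor$, $L^+=\lceil L/(1-\delta)\rceil$ and
$r>a/L$. Apply \eqref{count} to the pair $(R\Z(L^-),\Z(L))$ with radius $r-a/L$,
and to the pair $(\Z(L),R\Z(L^+))$ with radius $r$. Averaging over $R$ by
\eqref{haar} yields
\[
\frac{\pi_{L^-}}{\pi_L}\,\sigma(B(y,r-a/L))\le\mu_L(B(y,r))
\le\frac{\pi_{L^+}}{\pi_L}\,\sigma(B(y,r+a/L)).
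\]
The function $\sigma(B(y,s))/s^d$ is nonincreasing in $s$, because $(\sin s)/s$
decreases on $(0,\pi]$. So for $\alpha>a$ and $\alpha/L\le r\le\pi$,
\[
\frac{\pi_{L^-}}{\pi_L}\left(1-\frac a\alpha\right)^d
\le\frac{\mu_L(B(y,r))}{\sigma(B(y,r))}
\le\frac{\pi_{L^+}}{\pi_L}\left(1+\frac a\alpha\right)^d .
\]
Here $L\ge\alpha/\pi$, so as $\alpha\to\infty$ the two bounds tend uniformly to
$(1-\delta)^d$ and $(1-\delta)^{-d}$. It remains to choose $\delta$ small and
then $\alpha$ large.
\end{proof}

\end{document}
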